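\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The best constant for $p$-orthogonal sums]{The best constant for multi-indexed $p$-orthogonal sums in non-commutative $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an even integer. We prove that the best constant in Parcet's inequality for $p$-orthogonal sums with $d$ indices is exactly $(p-1)^d$. The original bound was $k_d\,p^{d(d+1)/2}$. For $d=1$ this replaces Pisier's constant $3\pi p/2$ by $p-1$. Consequently, for even $p$, the non-commutative Burkholder--Gundy inequality holds with Burkholder's sharp commutative constant. We also obtain the best constant for Type~IV superorthogonal functions.
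\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p=2r$ is an even integer, $\M$ is a von Neumann algebra with a faithful normal finite trace $\tau$, and $[n]=\{1,\dots,n\}$. A family $f=(f_\gamma)_{\gamma\in[n]^d}$ in $L_p(\tau)$ is \emph{$p$-orthogonal with $d$ indices} if
\[
\tau\big(f_{h(1)}^*f_{h(2)}\cdots f_{h(p-1)}^*f_{h(p)}\big)=0
\]
whenever at least one coordinate function of $h:[p]\to[n]^d$ is injective. For $J\subset[d]$ write $\gamma_J=(\gamma_k)_{k\in J}$ and form the operator matrix
\[
f^J=\sum_\gamma f_\gamma\otimes e_{\gamma_J,\gamma_{[d]\setminus J}} .
\]
Its norm is taken in $L_p(\tau\otimes\mathrm{Tr})$. Let $K_{p,d}$ be the least constant such that
\[
\Big\|\sum_\gamma f_\gamma\Big\|_p\le K_{p,d}\max_{J\subset[d]}\|f^J\|_p
\]
for all $\M$, all $n$ and all such families. For $d=1$ the two norms on the right are those of the row and column square functions.

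\subsection*{Previous results}
Pisier \cite{Pi} proved $K_{p,1}\le 3\pi p/2$, with the constant $2p$ in the commutative case. He remarked that sharp constants seemed out of reach of his method. Parcet \cite{Pa} introduced the multi-indexed notion and proved $K_{p,d}\le k_d\,p^{d(d+1)/2}$.

For scalar functions and $d=1$, the same condition was studied under the name \emph{Type IV superorthogonality} by Gressman, Pierce, Roos and Yung \cite{GPRY}, and then by Zhang \cite{Zh}. Answering a question in \cite{GPRY} on the size of the constant, Pang \cite{Pang} obtained a constant slightly below $2p$.

Martingale differences are $p$-orthogonal. For classical martingales the best constant is $p-1$, by Burkholder \cite[Theorem 3.1]{Bu}. The inequality for non-commutative martingales is due to Pisier and Xu \cite{PX}. Its optimal order of growth is known \cite{Pi,JX}, but to my knowledge its exact constant was not.

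\subsection*{New results}

\begin{theorem}\label{main}
For every even $p\ge2$ and every $d\ge1$,
\[
K_{p,d}=(p-1)^d .
\]
More precisely, every $p$-orthogonal family with $d$ indices satisfies
\begin{equation}\label{eq:main}
\Big\|\sum_\gamma f_\gamma\Big\|_p\le (p-1)^d\Big(2^{-d}\sum_{J\subset[d]}\|f^J\|_p^p\Big)^{1/p},
\end{equation}
and the lower bound $K_{p,d}\ge(p-1)^d$ already holds for real functions on finite probability spaces.
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ be even.
\begin{enumerate}
\item Every finite non-commutative martingale difference sequence $(f_i)$ in $L_p(\tau)$ satisfies
\[
\Big\|\sum f_i\Big\|_p\le(p-1)\max\Big\{\Big\|\Big(\sum f_i^*f_i\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum f_if_i^*\Big)^{1/2}\Big\|_p\Big\}.
\]
\item On any measure space, complex functions which are $p$-orthogonal with $d$ indices satisfy
\[
\Big\|\sum f_\gamma\Big\|_p\le(p-1)^d\Big\|\Big(\sum|f_\gamma|^2\Big)^{1/2}\Big\|_p .
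\]
\end{enumerate}
Both constants are best possible. In particular, the best constant for Type IV superorthogonality in $L_{2r}$ is $2r-1$.
\end{corollary}

The passage from one index to $d$ indices is a short iteration. Applied to Pisier's theorem, it would already give $(3\pi p/2)^d$. The main work is the exact constant for one index. It comes from a trace inequality that needs no orthogonality. For self-adjoint $x=(x_1,\dots,x_n)$ put
\[
s=\sum_i x_i,\qquad S=\Big(\sum_i x_i^2\Big)^{1/2},\qquad
\E_p(x)=\sum_{i_1,\dots,i_p\ \mathrm{distinct}}\tau(x_{i_1}\cdots x_{i_p})\in\mathbb R .
\]

\begin{theorem}\label{trace}
For all self-adjoint $x_1,\dots,x_n\in L_p(\tau)$,
\[
\|s\|_p^p-(p-1)^p\|S\|_p^p\le p\Big(1-\frac1p\Big)^{p-1}\E_p(x).
\]
\end{theorem}

The factor $p(1-1/p)^{p-1}$ is the one in Burkholder's special function \cite{Bu}. Both theorems are deduced in Section~\ref{sec:end} from the following statement.

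\begin{proposition}\label{pos}
If $x_1,\dots,x_n\in\M$ are self-adjoint and $\|s\|_p\ge(p-1)\|S\|_p$, then $\E_p(x)\ge0$.
\end{proposition}

The proofs in \cite{Pi,Pa,Pang} estimate a M\"obius expansion term by term. We instead cut each product into two halves, which writes $\E_p(x)$ as an alternating sum of squares. We then build the halves one letter at a time, and show that the first square dominates all the negative ones.

\section{Operator inequalities}

We write $|z|^2=z^*z$. If $u,v\in\M$ are self-adjoint, left multiplication $L_u$ and right multiplication $R_v$ are commuting self-adjoint operators on $L_2(\tau)$. So each $z\in\M$ has a joint spectral measure $\nu_z\ge0$ on $\mathbb R^2$, with
\begin{equation}\label{eq:spec}
\int F(\xi)G(\zeta)\,d\nu_z(\xi,\zeta)=\tau\big(z^*F(u)\,z\,G(v)\big).
\end{equation}
If $u=v$ and $z=z^*$, then $\nu_z$ is symmetric in $\xi$ and $\zeta$.

For finite families $\phi=(\phi_\lambda)$ and $\phi'=(\phi'_\lambda)$ in $L_2(\tau)$, put $\langle\phi,\phi'\rangle=\sum_\lambda\tau(\phi_\lambda^*\phi'_\lambda)$ and $\|\phi\|_2^2=\langle\phi,\phi\rangle$. Elements of $\M$ multiply families componentwise. A family is \emph{self-adjoint} if all its members are. For a family in $\M$ and $1\le m\le r$, define
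\begin{equation}\label{eq:norm}
\|\phi\|_{(m)}=\Big\|\Big(\sum_\lambda|\phi_\lambda|^2\Big)^{1/2}\Big\|_{p/m}
=\sup\big\{\|\phi\, b^{r-m}\|_2:\ b\in\M_+,\ \|b\|_p\le1\big\},
\end{equation}
where $b^0=1$. The second equality is duality for $L_{r/m}(\tau)$. Note that $\|\phi\|_{(r)}=\|\phi\|_2$.

\begin{lemma}\label{move}
Let $1\le m<r$, let $D\in\M_+$ with $\|D\|_p\le1$, and let $\phi$ be a self-adjoint family in $\M$.
\begin{enumerate}
\item[(a)] $\|D\phi\|_{(m+1)}\le\|\phi\|_{(m)}$.
\item[(b)] Suppose $\phi=D\Theta+C$, where $\Theta$ and $C$ are arbitrary families in $\M$ with $\|\Theta\|_{(m)}\le P$ and $\|C\|_{(m+1)}\le Q$. If $m=r-1$, assume also that $Q\le P$. Then $\|\phi\|_{(m+1)}\le P+Q$.
\end{enumerate}
\end{lemma}

Part (a) is a standard use of Young's inequality. Part (b) extends the classical fact that $\|D\Theta\|_2\le\|\Theta D\|_2$ when $D\Theta$ is self-adjoint \cite[Section IX.1]{Bh}.

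\begin{proof}
Let $b$ be as in \eqref{eq:norm}.

(a) Put $N=r-m$. Integrate $\xi^2\zeta^{2N-2}\le\frac1N\xi^{2N}+\frac{N-1}N\zeta^{2N}$ using \eqref{eq:spec} with $u=D$, $v=b$, $z=\phi_\lambda$, and sum over $\lambda$. This gives
\[
\|D\phi b^{N-1}\|_2^2\le\tfrac1N\|D^N\phi\|_2^2+\tfrac{N-1}N\|\phi b^N\|_2^2 .
\]
By self-adjointness $\|D^N\phi\|_2=\|\phi D^N\|_2$. So the right side is at most $\|\phi\|_{(m)}^2$.

(b) First suppose $N=r-m-1\ge1$. Cyclicity of the trace gives
\[
\|\phi b^N\|_2^2=\langle D\phi b^{N-1},\Theta b^{N+1}\rangle+\langle\phi b^N,Cb^N\rangle
\le P\|D\phi\|_{(m+2)}+Q\|\phi\|_{(m+1)} .
\]
By (a), the right side is at most $(P+Q)\|\phi\|_{(m+1)}$. Take the supremum over $b$.

Now let $m=r-1$. Define
\[
h(\xi,\zeta)=\frac{\zeta^2-\xi^2}{\xi^2+\zeta^2},\qquad
k(\xi,\zeta)=\frac{2\xi\zeta}{\xi^2+\zeta^2},\qquad h(0,0)=0,\quad k(0,0)=1 .
\]
Then $h^2+k^2=1$ and $\xi(1+h)=\zeta k$. Put
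\[
H=h(L_D,R_D)\phi,\qquad U=\phi+H,\qquad W=k(L_D,R_D)\phi ,
\]
so that $DU=WD$. Since $h$ is antisymmetric and each $\nu_{\phi_\lambda}$ is symmetric, $\langle H,\phi\rangle=0$. Hence
\[
\langle U,\phi\rangle=\|\phi\|_2^2,\qquad \|U\|_2^2=\|\phi\|_2^2+\|H\|_2^2,\qquad \|W\|_2^2=\|\phi\|_2^2-\|H\|_2^2 .
\]
Also $\langle U,D\Theta\rangle=\langle WD,\Theta\rangle=\langle W,\Theta D\rangle$, and $\|\Theta D\|_2\le P$ by \eqref{eq:norm}. If $\phi\ne0$, concavity of the square root gives
\[
\|\phi\|_2^2\le P\|W\|_2+Q\|U\|_2\le(P+Q)\|\phi\|_2-(P-Q)\frac{\|H\|_2^2}{2\|\phi\|_2}.
\]
Since $Q\le P$, the claim follows.
\end{proof}

The next lemma is a smoothness estimate in the spirit of \cite{BCL}. It is an equality when $c=u$, which is essential for us.

\begin{lemma}\label{smooth}
Let $q>2$ and $g(\xi)=\xi|\xi|^{q-2}$. Let $u,c\in\M$ be self-adjoint with $\|u\|_q=1$ and $\|c\|_q\le1$, and put $\delta=1-\tau(g(u)c)$. Then, for $0\le\theta<1/q$,
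\[
\|u+\theta(u-c)\|_q\le1+\frac{\theta\delta}{1-q\theta}.
\]
\end{lemma}

\begin{proof}
We first check that for real $\xi\ne\zeta$,
\begin{equation}\label{eq:scalar}
\frac{g(\xi)-g(\zeta)}{\xi-\zeta}\le\frac q2\big(|\xi|^{q-2}+|\zeta|^{q-2}\big).
\end{equation}
For $q\ge3$ the derivative $g'$ is convex, so the quotient is at most $\frac12(g'(\xi)+g'(\zeta))$. For $2<q<3$ the quotient is at most $|\xi|^{q-2}+|\zeta|^{q-2}$. This is clear if $\xi\zeta\le0$. Otherwise we may assume $\xi>\zeta>0$, and it amounts to $\xi\zeta(\zeta^{q-3}-\xi^{q-3})\ge0$.

Put $e=u-c$ and, for $y\ge0$,
\[
u_y=u+ye,\qquad F(y)=\tfrac1q\|u_y\|_q^q,\qquad G(y)=\tau(e^2|u_y|^{q-2}).
\]
The function $F$ is convex, $F'(y)=\tau(g(u_y)e)$, and $F'(0)=\delta\ge0$. Hence $F'(y)\ge0$ and $\|u_y\|_q\ge1\ge\|c\|_q$. Since $c=u_y-(1+y)e$, H\"older's inequality gives
\[
\|u_y\|_q^q\ge\tau(c^2|u_y|^{q-2})=\|u_y\|_q^q-2(1+y)F'(y)+(1+y)^2G(y).
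\]
Thus $G(y)\le2F'(y)$.

Multiply \eqref{eq:scalar} by $(\xi-\zeta)^2$ and integrate, using \eqref{eq:spec} for the pair $u_y,u$ and $z=1$. We obtain
\[
y\big(F'(y)-\delta\big)\le\tfrac q2y^2\big(G(y)+G(0)\big)\le qy^2\big(F'(y)+\delta\big).
\]
So for $0<y<1/q$,
\[
F'(y)\le\delta\,\frac{1+qy}{1-qy}\le\frac{\delta}{(1-qy)^2}.
\]
Integrate over $[0,\theta]$ and use $\|u_\theta\|_q-1\le F(\theta)-F(0)$.
\end{proof}

\section{An alternating sum of squares}

We begin the proof of Proposition~\ref{pos}. If $s=0$, then all $x_i$ vanish. So we may normalize
\[
\|s\|_p=1,\qquad \|S\|_p\le t:=\frac1{p-1}.
\]
For $K\subset[n]$ and $m\ge1$ put
\[
\psi_K^{(m)}=\sum_{\substack{i_1,\dots,i_m\ \mathrm{distinct}\\ \{i_1,\dots,i_m\}\supset K}}x_{i_1}\cdots x_{i_m}.
\]
Reversing the words shows that $\psi_K^{(m)}$ is self-adjoint. For sets $I,I'$, the sum $\sum_{K\subset I\cap I'}(-1)^{|K|}$ equals $1$ if $I\cap I'=\emptyset$ and $0$ otherwise. Therefore
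\begin{equation}\label{eq:alt}
\E_p(x)=\sum_{K\subset[n]}(-1)^{|K|}\big\|\psi_K^{(r)}\big\|_2^2 .
\end{equation}
Sorting words by their first letter gives
\begin{equation}\label{eq:rec}
\psi_K^{(m+1)}=\sum_{j=1}^n x_j\big(\psi^{(m)}_{K\setminus j}-\psi^{(m)}_{K\cup j}\big),
\end{equation}
where we write $j$ for $\{j\}$. Indeed, the bracket is the sum of the words that contain $K\setminus j$ and avoid $j$.

For $p=2$ we have $\E_2(x)=\|s\|_2^2-\|S\|_2^2\ge0$. For $p=4$ we have $\psi_\emptyset^{(2)}=s^2-S^2$ and $\psi_j^{(2)}=sx_j+x_js-2x_j^2$. Since $\sum_j\tau(x_j^4)\le\tau(S^4)$,
\[
\Big(\sum_j\|\psi_j^{(2)}\|_2^2\Big)^{1/2}\le2\|Ss\|_2+2\|S\|_4^2\le\frac89\le\|\psi_\emptyset^{(2)}\|_2 .
\]
The terms with $|K|=1$ are the only negative ones in \eqref{eq:alt}, so $\E_4(x)\ge0$.

\emph{From now until the end of Section~\ref{sec:ind}, we assume $r\ge3$.} For $1\le m\le r$ define
\[
w_m=\frac{2(p-m)^2}{pm},\qquad
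A_m=\big\|\psi_\emptyset^{(m)}\big\|_{p/m},\qquad
B_m=\Big\|\big(w_m^{(|K|-1)/2}\psi_K^{(m)}\big)_{K\ne\emptyset}\Big\|_{(m)} .
\]
Then $A_1=1$ and $B_1\le t$. Since $w_r=1$, \eqref{eq:alt} gives
\begin{equation}\label{eq:goal}
\E_p(x)\ge A_r^2-B_r^2 .
\end{equation}
It remains to prove $B_r\le A_r$.

\section{Adding one letter}

\begin{lemma}\label{step}
Let $1\le m\le r-1$, and suppose $A_m\le\alpha$ and $B_m\le\beta$ with $\alpha,\beta>0$. Assume that $\omega:=\alpha/\beta\ge(p-m)/m$, and that $\omega\le3$ if $m=r-1$. Then
\[
B_{m+1}\le(1+2t)\beta+t\alpha .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Write $w=w_m$, $v=w_{m+1}$ and $w/v=1+\eta$. Put
\[
\ell=\frac{p-m}m,\qquad \mu=\frac{2m}p,\qquad \mu'=2-\mu,\qquad a=m+3,\qquad a'=p-m-2 .
\]
Then $w=\mu'\ell$, $a+a'=p+1$, $a>\mu$ and $a'\ge2>\mu'$. We claim that
\begin{equation}\label{eq:par}
\mu+\frac2{\mu v}\le a\eta,\qquad \mu'+\ell\le(a'+\ell)\eta .
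\end{equation}
Let $M=m+1$ and $L=p-m-1$, so that $M\le L$ and $M+L=p$. Then
\[
1+\eta=\frac{(L+1)^2M}{L^2m}\ge\frac{(L+2)M}{Lm},\qquad\text{hence}\qquad \eta\ge\frac{p+M}{Lm}.
\]
We have $2ML/p\le p/2$ and $p^2/(2L)=L/2+M+M^2/(2L)\le p/2+M$. Therefore
\[
Lm\Big(\mu+\frac2{\mu v}\Big)=\frac{2m^2L}p+\frac{p^2M}{2L}
\le M\Big(\frac{2ML}p+\frac{p^2}{2L}\Big)\le M(p+M)\le Lm\,a\eta .
\]
Since $\ell\ge1$, we also have $(a'+\ell)\eta\ge L\eta\ge(p+M)/m\ge\ell+2$. This proves \eqref{eq:par}.

For an integer $k\ge2$ we have $k\le2(k-1)$ and $1+(k-1)\eta\le(w/v)^{k-1}$. So \eqref{eq:par} and $\ell\le\omega$ give
\begin{align}
v^{k-1}\Big(a+(k-1)\mu+\frac k{\mu v}\Big)&\le a\,w^{k-1},\label{eq:wa}\\
v^{k-1}\big(a'+(k-1)\mu'+k\ell\big)&\le(a'+\omega)\,w^{k-1}.\label{eq:wb}
\end{align}

\emph{Step 2: splitting the recursion.} Write $\psi_K=\psi_K^{(m)}$, $y_j=(p-1)x_j$ and $Y=(p-1)S$, so that $\|Y\|_p\le1$. Below, $K$ is non-empty and $k=|K|$. Substituting $\sum_{j\notin K}x_j=s-\sum_{j\in K}x_j$ in \eqref{eq:rec} gives
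\[
(p-1)\psi_K^{(m+1)}=O_K+C_K,
\]
where
\begin{align*}
O_K&=(a-\mu)s\psi_K-\mu\sum_{j\in K}y_j\psi_K-\sum_{j\notin K}y_j\psi_{K\cup j},\\
C_K&=(a'-\mu')s\psi_K-\mu'\sum_{j\in K}y_j\psi_K+\sum_{j\in K}y_j\psi_{K\setminus j}.
\end{align*}
Define $D,D'\in\M_+$ by
\[
aD^2=(a-\mu)s^2+\mu Y^2,\qquad a'D'^2=(a'-\mu')s^2+\mu'Y^2 .
\]
By the triangle inequality in $L_r(\tau)$, $\|D\|_p\le1$ and $\|D'\|_p\le1$.

\emph{Step 3: the terms $O_K$.} The row $R=(\sqrt{a-\mu}\,s,\sqrt\mu\,y_1,\dots,\sqrt\mu\,y_n)$ satisfies $RR^*=aD^2$. By polar decomposition, $R=\sqrt a\,DT$, where $T$ is a row with entries in $\M$ and $\|T\|\le1$. We have $O_K=RZ_K$, where the column $Z_K$ has entries
\[
(Z_K)_0=\sqrt{a-\mu}\,\psi_K,\qquad
(Z_K)_j=\begin{cases}-\sqrt\mu\,\psi_K,&j\in K,\\ -\psi_{K\cup j}/\sqrt\mu,&j\notin K.\end{cases}
\]
Put $\Theta_K=\sqrt a\,v^{(k-1)/2}\,TZ_K$. Then $v^{(k-1)/2}O_K=D\Theta_K$, and
\[
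|\Theta_K|^2\le a\,v^{k-1}\Big[\big(a+(k-1)\mu\big)\psi_K^2+\frac1\mu\sum_{j\notin K}\psi_{K\cup j}^2\Big].
\]
Sum over $K\ne\emptyset$. The total coefficient of $\psi_K^2$ is $a^2$ if $k=1$, and it is $a$ times the left side of \eqref{eq:wa} if $k\ge2$. Thus $\sum_K|\Theta_K|^2\le a^2\sum_Kw^{k-1}\psi_K^2$, and
\begin{equation}\label{eq:theta}
\|\Theta\|_{(m)}\le a\beta .
\end{equation}

\emph{Step 4: the terms $C_K$.} We use the operator inequality
\[
\Big|\sum c_iz_i\Big|^2\le\Big(\sum c_i\Big)\sum c_i|z_i|^2,
\]
valid for scalars $c_i>0$. Put $\ell_1=\omega$, and $\ell_k=\ell$ for $k\ge2$. Give the three kinds of terms in $C_K$ the weights $a'-\mu'$, $\mu'$ and $\ell_k$. The total weight is $a'+(k-1)\mu'+k\ell_k$. Using \eqref{eq:wb} when $k\ge2$, we get
\begin{multline*}
v^{k-1}|C_K|^2\le(a'+\omega)\,w^{k-1}\Big[(a'-\mu')|s\psi_K|^2\\
+\mu'\sum_{j\in K}|y_j\psi_K|^2+\frac1{\ell_k}\sum_{j\in K}|y_j\psi_{K\setminus j}|^2\Big].
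\end{multline*}
Sum over $K\neq\emptyset$. Since $w/\ell=\mu'$, the last sums for $k\ge2$ supply exactly the terms $\mu'w^{|K'|-1}|y_j\psi_{K'}|^2$ with $K'\ne\emptyset$ and $j\notin K'$. Hence
\[
\sum_{K\ne\emptyset}v^{k-1}|C_K|^2\le(a'+\omega)\Big[a'\sum_{K\ne\emptyset}w^{k-1}|D'\psi_K|^2+\frac1\omega|Y\psi_\emptyset|^2\Big].
\]
By Lemma~\ref{move}(a), the norm of the right side in $L_{r/(m+1)}(\tau)$ is at most
\[
(a'+\omega)\big(a'\beta^2+\alpha^2/\omega\big)=(a'+\omega)^2\beta^2 .
\]
That is,
\begin{equation}\label{eq:C}
\big\|(v^{(k-1)/2}C_K)_{K\neq\emptyset}\big\|_{(m+1)}\le(a'+\omega)\beta .
\end{equation}

\emph{Step 5: conclusion.} The family
\[
(p-1)v^{(k-1)/2}\psi_K^{(m+1)}=D\Theta_K+v^{(k-1)/2}C_K\qquad(K\ne\emptyset)
\]
is self-adjoint. If $m=r-1$, then $a'+\omega\le(r-1)+3=a$. So Lemma~\ref{move}(b) applies with \eqref{eq:theta} and \eqref{eq:C}. It gives
\[
(p-1)B_{m+1}\le(a+a'+\omega)\beta=(p+1)\beta+\alpha ,
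\]
which is the claim.
\end{proof}

\section{Proof of Proposition \ref{pos}}\label{sec:ind}

We compare $A_m$ and $B_m$ with solutions of the scalar system
\begin{equation}\label{eq:sys}
\alpha_{l+1}=\alpha_l-t\beta_l+\varepsilon_l,\qquad \beta_{l+1}=(1+2t)\beta_l+t\alpha_l,
\end{equation}
where $\alpha_0=1$ and $\beta_0=\varepsilon_0=0$. Thus $\alpha_1=1$ and $\beta_1=t$.

\begin{lemma}\label{seq}
Let $1\le m\le r$, and suppose that $0\le\varepsilon_l\le2t\beta_l$ for all $l<m$. Then $\alpha_m,\beta_m>0$, and:
\begin{enumerate}
\item[(i)] $m\alpha_m-(p-m)\beta_m\ge\sum_{l<m}(l+1)\varepsilon_l\ge0$;
\item[(ii)] $\beta_m\ge mt\,\alpha_m$;
\item[(iii)] $\beta_m\le mt(1+2mt)$ and $\alpha_m\le1+(mt)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_l=l\alpha_l-(p-l)\beta_l$. Substituting \eqref{eq:sys} and $t=1/(p-1)$ gives
\[
I_{l+1}=(1+t)I_l+(l+1)\varepsilon_l,\qquad I_0=0 .
\]
This proves (i). Positivity follows by induction from \eqref{eq:sys} and (i).

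By (i), $\lambda_l=\beta_l/\alpha_l\le1$ for $l\le m$. Since $\lambda_l+t\le2$,
\[
\lambda_{l+1}\ge\frac{(1+2t)\lambda_l+t}{1+t\lambda_l}\ge\lambda_l+t\qquad(l<m).
\]
This proves (ii).

We prove (iii) by induction. Put $u=mt\le r/(2r-1)\le3/5$. Comparing sums with integrals,
\begin{align*}
\alpha_m&\le1+t\sum_{l<m}\beta_l\le1+\int_0^u(\xi+2\xi^2)\,d\xi\le1+u^2,\\
\beta_m&=t\sum_{l<m}(2\beta_l+\alpha_l)\le\int_0^u(1+2\xi+5\xi^2)\,d\xi\le u+2u^2 .\qedhere
\end{align*}
\end{proof}

Put $z_l=\sum_jx_j\psi_j^{(l)}$. H\"older's inequality for a row times a column gives $\|z_l\|_{p/(l+1)}\le tB_l$. By \eqref{eq:rec}, $\psi_\emptyset^{(l+1)}=s\psi_\emptyset^{(l)}-z_l$. Hence
\begin{equation}\label{eq:duh}
\psi_\emptyset^{(m)}=s^m-\sum_{l=1}^{m-1}s^{m-l-1}z_l .
\end{equation}

We choose the numbers $\varepsilon_l$ recursively. Once $B_l\le\beta_l$ is known for some $1\le l\le r-1$, define
\[
\delta_l=1-\frac{\re\tau(s^{p-l-1}z_l)}{t\beta_l}\in[0,2]
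\]
and
\[
\varepsilon_l=t\beta_l\min\Big\{2,\ \frac{r\,\delta_l}{r-l-1}\Big\}\quad(l\le r-2),\qquad \varepsilon_{r-1}=0 .
\]
We prove by induction on $m$ that
\begin{equation}\label{eq:ind}
B_m\le\beta_m\quad(1\le m\le r),\qquad A_m\le\alpha_m\quad(1\le m\le r-1).
\end{equation}
Both bounds hold for $m=1$. Let $2\le m\le r$, and assume them for all smaller indices. Then $\varepsilon_l$ is defined for all $l<m$, and Lemma~\ref{seq} applies up to the index $m$.

\subsection*{The bound for $B_m$}
Parts (i) and (ii) of Lemma~\ref{seq} give
\[
\frac{p-(m-1)}{m-1}\le\frac{\alpha_{m-1}}{\beta_{m-1}}\le\frac{p-1}{m-1}.
\]
The right side is at most $3$ when $m=r$. So Lemma~\ref{step}, applied at the index $m-1$, gives $B_m\le\beta_m$.

\subsection*{The bound for $A_m$, when $m\le r-1$}
Put $q=p/m>2$ and $u=s^m$. Then $\|u\|_q=1$, and $u|u|^{q-2}=s^{p-m}$ because $p$ is even. For $1\le l<m$, let $c_l$ be the self-adjoint part of $s^{m-l-1}z_l/(t\beta_l)$. Then
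\[
\|c_l\|_q\le1,\qquad \tau(s^{p-m}c_l)=1-\delta_l .
\]
Put
\[
\theta_l=\frac{l+1}{qr}<\frac1q,\qquad \rho_l=\frac{t\beta_l}{\theta_l}.
\]
Taking self-adjoint parts in \eqref{eq:duh} gives
\begin{equation}\label{eq:conv}
\psi_\emptyset^{(m)}=\Big(1-\sum_{l=1}^{m-1}(t\beta_l+\rho_l)\Big)u+\sum_{l=1}^{m-1}\rho_l\big(u+\theta_l(u-c_l)\big).
\end{equation}
The first coefficient is positive. Indeed $mt<1/2$, so Lemma~\ref{seq}(iii) gives
\[
\sum_{l=1}^{m-1}t\beta_l\le\int_0^{1/2}(\xi+2\xi^2)\,d\xi=\frac5{24}.
\]
Using also $l/(l+1)\le(r-1)/r$ and $4r(r-1)t^2\le1$, we get
\[
\sum_{l=1}^{m-1}\rho_l=\frac{2r^2t}m\sum_{l=1}^{m-1}\frac{\beta_l}{l+1}
\le2r(r-1)t^2\cdot\frac1m\sum_{l=0}^{m-1}(1+2lt)\le\frac12\cdot\frac32=\frac34 .
\]

By Lemma~\ref{smooth} and the triangle inequality,
\[
\rho_l\|u+\theta_l(u-c_l)\|_q\le\rho_l+t\beta_l\min\Big\{2,\ \frac{\delta_l}{1-q\theta_l}\Big\}=\rho_l+\varepsilon_l .
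\]
So \eqref{eq:conv} yields $A_m\le1-\sum_{l<m}(t\beta_l-\varepsilon_l)=\alpha_m$. This proves \eqref{eq:ind}.

\subsection*{Conclusion}
Apply Lemma~\ref{seq}(i) with $m=r$, and then the definition of $\varepsilon_l$:
\begin{align*}
B_r\le\beta_r\le\alpha_r-\sum_{l=1}^{r-1}\frac{l+1}r\,\varepsilon_l
&=1-\sum_{l=1}^{r-1}t\beta_l+\sum_{l=1}^{r-1}\frac{r-l-1}r\,\varepsilon_l\\
&\le1-\sum_{l=1}^{r-1}t\beta_l(1-\delta_l).
\end{align*}
By \eqref{eq:duh}, the last expression equals $\tau(s^r\psi_\emptyset^{(r)})$. Since $\|s^r\|_2=1$, it is at most $A_r$. Thus $B_r\le A_r$, and \eqref{eq:goal} proves Proposition~\ref{pos}. \qed

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{trace}]
Both sides are continuous on $L_p(\tau)^n$, so we may assume $x_i\in\M$. Put $V(x)=\|s\|_p^p-(p-1)^p\|S\|_p^p$. If $V(x)=0$, apply Proposition~\ref{pos}.

Otherwise choose $\lambda>0$ such that $\lambda^p-(p-1)^p$ and $V(x)$ have opposite signs. Let $\xi_N$ be the scalar family consisting of $-1$ and $N$ copies of $(\lambda+1)/N$. As $N\to\infty$,
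\[
V(\xi_N)\to\lambda^p-(p-1)^p,\qquad \E_p(\xi_N)\to(\lambda+1)^p-p(\lambda+1)^{p-1}.
\]
For large $N$, the number $\kappa=-V(x)/V(\xi_N)$ is positive. Extend $\tau$ to $\M\oplus\mathbb C$ by giving the second summand mass $\kappa$. Pad the two families with zeros to the same length. Then $V(x\oplus\xi_N)=0$, so Proposition~\ref{pos} gives $\E_p(x)+\kappa\,\E_p(\xi_N)\ge0$. Letting $N\to\infty$,
\[
\E_p(x)\ge V(x)\,\frac{(\lambda+1)^{p-1}\big(\lambda-(p-1)\big)}{\lambda^p-(p-1)^p}.
\]
As $\lambda\to p-1$ from the permitted side, the fraction tends to $\big(p(1-1/p)^{p-1}\big)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{One index.} Let $(f_i)$ be $p$-orthogonal. Equip $\M\otimes M_2$ with the trace $\tau\otimes\frac12\mathrm{Tr}$, and put
\[
x_i=\begin{pmatrix}0&f_i\\ f_i^*&0\end{pmatrix}.
\]
Then $\E_p(x)=0$, by $p$-orthogonality and cyclicity of $\tau$. Moreover
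\[
\|s\|_p=\Big\|\sum f_i\Big\|_p,\qquad \|S\|_p^p=\tfrac12\big(\|f^\emptyset\|_p^p+\|f^{\{1\}}\|_p^p\big).
\]
So Theorem~\ref{trace} gives \eqref{eq:main} for $d=1$.

\emph{Induction on $d$.} Write $\gamma=(i,\nu)$ with $i\in[n]$ and $\nu\in[n]^{d-1}$. Put
\[
F_i=\sum_\nu f_{i,\nu},\qquad G_\nu=\sum_if_{i,\nu}\otimes e_{i1},\qquad H_\nu=\sum_if_{i,\nu}\otimes e_{1i}.
\]
Expanding the products shows that $(F_i)$ is $p$-orthogonal with one index. In the same way, $(G_\nu)$ and $(H_\nu)$ are $p$-orthogonal with $d-1$ indices in $L_p(\M\otimes M_n,\tau\otimes\mathrm{Tr})$. The case $d=1$, applied to $(F_i)$, gives
\[
\Big\|\sum_\gamma f_\gamma\Big\|_p^p\le\frac{(p-1)^p}2\Big(\Big\|\sum_\nu G_\nu\Big\|_p^p+\Big\|\sum_\nu H_\nu\Big\|_p^p\Big).
\]
For $J\subset\{2,\dots,d\}$, the matrices $G^J$ and $H^J$ coincide with $f^{J\cup\{1\}}$ and $f^J$, up to zero rows and columns. The induction hypothesis for $G$ and $H$ now gives \eqref{eq:main}.

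\emph{Sharpness.} Let $n\ge p$. On $[n]$ with the uniform probability, put $g_i=p/n-1_{\{i\}}$. The indicators have disjoint supports, so for distinct $i_1,\dots,i_p$,
\[
\mathbb E\,g_{i_1}\cdots g_{i_p}=\Big(\frac pn\Big)^p-p\Big(\frac pn\Big)^{p-1}\frac1n=0 .
\]
At every point,
\[
\sum_ig_i=p-1,\qquad \sum_ig_i^2=1+\frac{p(p-2)}n .
\]
The family $f_\gamma=g_{\gamma_1}\otimes\dots\otimes g_{\gamma_d}$ on $[n]^d$ is therefore $p$-orthogonal with $d$ indices, and its sum is the constant $(p-1)^d$. At every point, each matrix $f^J$ has rank one. So its Schatten $p$-norm equals its Hilbert--Schmidt norm, which is $(1+p(p-2)/n)^{d/2}$. Letting $n\to\infty$ gives $K_{p,d}\ge(p-1)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Martingale differences are $p$-orthogonal, as observed in \cite{Pi}: in a product with distinct indices, apply the conditional expectation that precedes the largest index. So Theorem~\ref{main} applies. The constant $p-1$ is already optimal for classical martingales \cite[Theorem 3.1]{Bu}.

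(2) Let $\varphi=\sum|f_\gamma|$. Restrict to $\{\varphi>0\}$, divide the functions by $\varphi$, and multiply the measure by $\varphi^p$. This reduces the claim to a finite measure. The Schatten $p$-norm is at most the Hilbert--Schmidt norm, so $\|f^J\|_p\le\|(\sum|f_\gamma|^2)^{1/2}\|_p$, and Theorem~\ref{main} applies. The example above shows sharpness.
\end{proof}

\end{document}
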